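# The log–orbifold comparison and the Frobenius structure theorem by two dimension counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnston proved that each structure constant of the Gross–Siebert mirror algebra is a sum of Tseng–You orbifold structure constants on a log étale modification. He used this to prove the weak Frobenius structure theorem and to reprove associativity. We give short direct proofs of all three results. The point-constrained punctured invariants come from a divisor in one irreducible stack of unpunctured maps. After a toric flattening, every orbifold map projects into the image of this stack, and the comparison follows for dimension reasons. A second dimension count gives associativity and the Frobenius structure theorem together.

## 1. Introduction

### 1.1 Statements

We work over an algebraically closed field of characteristic zero. Let $X$ be a smooth connected projective variety of dimension $n$, with a simple normal crossings (snc) divisor $D=D_1+\dots+D_k$. Put $\Theta=T_X(-\log D)$ and $c_1=c_1(\Theta)$.

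An integral point $p\in\Sigma(\mathbb Z)$ of the cone complex is a vector in $\mathbb N^k$, together with a connected component $X_p$ of the intersection of the $D_i$ in its support. We write $X_p^\circ\subset X_p$ for the open stratum.

Fix a curve class $A$, points $\mathbf p=(p_1,\dots,p_m)$ and $r$ in $\Sigma(\mathbb Z)$ with $m\ge2$, and $z\in X_r^\circ$. The construction of [GS, §3], recalled in the proof of Lemma 1, gives a space $\mathscr M$ of genus zero punctured maps of class $A$. These have contact orders $(-r,p_1,\dots,p_m)$ at markings $(x_0,\dots,x_m)$ and a logarithmic point constraint $z$ at $x_0$. The virtual dimension is $m-2+c_1\cdot A$. With $\psi$ the cotangent class at $x_0$, put

$$N^A(\mathbf p;r)=\int_{[\mathscr M]^{\rm vir}}\psi^{m-2},$$

which is zero unless $c_1\cdot A=0$. For $m=2$ these are the Gross–Siebert structure constants. For $r=0$ they are the ordinary log invariants $\int\psi^{m-2}\,\mathrm{ev}_0^*[\mathrm{pt}]$.

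Let $T=\mathbb G_m^k$, and let $\pi:Y\to\mathbb A^k$ be a projective birational toric morphism with $Y$ smooth. Pulling back $[Y/T]$ along $X\to[\mathbb A^k/T]$ gives a log étale modification $\pi:\tilde X\to X$. It is a projective snc pair with the same set $\Sigma(\mathbb Z)$. Write $\tilde D_\rho$ for its boundary components, and $p_{j,\rho}$, $r_\rho$ for the corresponding coordinates.

Let $\mathcal X$ be the root stack of $\tilde X$ of order $b_\rho$ along each $\tilde D_\rho$. Denote the root line bundles and their sections by $(\mathcal L_\rho,\tau_\rho)$. A twisted map has *contact orders* $(p_0,\dots,p_m)$, where $p_0$ is $0$ or $-r$, if each $x_j$ maps to the corresponding closed stratum and

$$\operatorname{age}_{x_j}\mathcal L_\rho\equiv p_{j,\rho}/b_\rho \pmod{\mathbb Z},\qquad \deg\mathcal L_\rho=\sum_j p_{j,\rho}/b_\rho .$$

Let $\mathscr K(\tilde A)$ be the space of genus zero twisted stable maps to $\mathcal X$ of class $\tilde A$ with contact orders $(-r,\mathbf p)$. Following [TY], for large $b_\rho$ put

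$$N^{\tilde A}_{\rm orb}(\mathbf p;r)=\Big(\prod_{r_\rho>0}b_\rho\Big)\int_{[\mathscr K(\tilde A)]^{\rm vir}}\psi^{m-2}\,\mathrm{ev}_0^*[\mathrm{pt}].$$

Here $\psi$ is taken on the coarse curve and $\mathrm{ev}_0$ maps to $\tilde X_r$. For $m=2$ these are the orbifold structure constants of $\tilde X$.

**Theorem A.** *For any snc pair, any $A,\mathbf p,r$, and every sufficiently fine $Y$,*

$$N^A(\mathbf p;r)=\sum_{\pi_*\tilde A=A}N^{\tilde A}_{\rm orb}(\mathbf p;r).$$

For the next results, assume one of the two hypotheses of [GS].

1. One of $\pm c_1$ is nef. Put $B(\mathbb Z)=\Sigma(\mathbb Z)$.
2. The pair is log Calabi–Yau: $-c_1\equiv\sum a_iD_i$ with rational $a_i\ge0$. Call $i$ *bad* if $a_i>0$, and let $B(\mathbb Z)$ consist of the points whose bad coordinates vanish.

**Theorem B.** *For $m\ge3$ and $p_1,\dots,p_m,r\in B(\mathbb Z)$,*

$$N^A(p_1,\dots,p_m;r)=\sum_{A'+A''=A}\ \sum_{s\in B(\mathbb Z)}N^{A''}(p_1,p_2;s)\,N^{A'}(s,p_3,\dots,p_m;r).$$

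The sum is finite, since the vector underlying $s$ must be $p_1+p_2-(A''\cdot D_i)_i$.

**Corollary C.** *The product $\vartheta_{p_1}\vartheta_{p_2}=\sum N^A(p_1,p_2;r)\,Q^A\vartheta_r$, with indices in $B(\mathbb Z)$, is associative, and*

$$\vartheta_{p_1}\cdots\vartheta_{p_m}=\sum_{A,\,r}N^A(\mathbf p;r)\,Q^A\vartheta_r .$$

*The coefficient of $\vartheta_0$ in this identity is the weak Frobenius structure conjecture [GS, Conjecture 9.2].*

*Proof.* Theorem B and induction give the formula for the product bracketed from the left. Its right side is symmetric in the $p_j$. So the case $m=3$ gives associativity. ∎

### 1.2 Previous work

Gross and Siebert [GS] proved associativity by a long analysis of the gluing of punctured maps. Tseng and You [TY] proved associativity and the Frobenius property for their orbifold algebra. Keel and Yu [KY] proved a Frobenius structure theorem for affine log Calabi–Yau varieties containing a torus.

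Johnston [J1] proved Theorem A for log Calabi–Yau pairs and $m=2$ (his Theorem 1.1). He deduced associativity and the formula for the coefficient of $\vartheta_0$. His proof uses:

- the log–orbifold correspondence of Battistella, Nabijou and Ranganathan [BNR1, BNR2], with its slope-sensitive subdivisions and refined punctured classes;
- birational invariance of punctured invariants [J2], extended to a theory of twisted punctured maps;
- the orbifold WDVV and topological recursion relations, splitting of punctured maps [ACGS], and the vanishing-tail theorem of [GS].

This is the only proof of the comparison and the Frobenius theorem in this generality that I know. The later paper [J3] also relies on [BNR2]. Herr, Holmes and Spelier [HHS] prove general splitting theorems in a new theory of pierced maps.

### 1.3 What is new

The proofs below use none of the results just listed, and Theorem B is proved without orbifolds. The main new steps are Lemma 2, which replaces slope sensitivity by flatness, and the dimension count of §5, which replaces logarithmic gluing. Corollary C also computes every coefficient of a product of theta functions, whereas [J1] treats the coefficient of $\vartheta_0$.

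Several ideas are borrowed. Comparing virtual classes over a universal target comes from [ACW, AW]. Realizing negative contact inside a space with nonnegative contact appears in [BNR2]. The topological recursion relation is used in [TY, J1]. The sign argument for bad divisors is adapted from [GS, J1].

Log Calabi–Yau pairs in the sense of [GS] are snc by definition. If one also allows toroidal boundaries, Johnston's three statements reduce to the snc case by a toric resolution, as in [J1]. That reduction uses the identity $N^A_X=\sum_{\pi_*\tilde A=A}N^{\tilde A}_{\tilde X}$, known for $r=0$ [AW] and for $m=2$ [J2]. It plays no role below.

### 1.4 Standard tools

Chow groups have rational coefficients. We tacitly restrict Artin stacks to sufficiently large open substacks of finite type. Besides deformation theory of maps, we use the following.

- Chow groups vanish above the dimension and satisfy excision [Kr]. Hence a top-dimensional class on an integral stack that is generically a variety is a multiple of the fundamental class. The multiple can be read off on any dense open substack.
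- Proper morphisms of Deligne–Mumford (DM) type have pushforwards [BS, Appendix B].
- Virtual pullbacks commute with these pushforwards, with flat pullbacks and with Gysin maps. They compose for compatible obstruction theories [Ma]; see also [HW].
- Twisted stable maps of fixed degree to a proper DM stack with projective coarse space, over a noetherian base of characteristic zero, form a proper DM stack [AV].

## 2. Removing the puncture

### 2.1 The operator $\Phi$

Let $\mathcal A$ be the Artin fan of $X$. It is glued from open substacks $[\mathbb A^J/\mathbb G_m^J]$, one for each stratum, and is étale and representable over $[\mathbb A^k/T]$. The map $\phi:X\to\mathcal A$ is smooth, with connected fibres and relative tangent bundle $\Theta$. A map $g:C\to\mathcal A$ determines a tuple of line bundles $L=(L_i)$ with sections $\sigma=(\sigma_i)$.

The point $r$ defines a map $[\mathbb A^1/\mathbb G_m]\to\mathcal A$, sending a line bundle with section $(\Lambda,\delta)$ to $(\Lambda^{r_i},\delta^{r_i})_i$. We denote the image by $\delta^r$. Fix a *framing* of $z$, meaning an isomorphism $\phi(z)\cong0^r$.

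Let $\mathfrak M$ be the stack of genus zero prestable curves with markings $x_0,\dots,x_m$. The *root* of such a curve is the component containing $x_0$. Let $\mathbb T$ be the tangent line at $x_0$, and let $\mathfrak T\to\mathfrak M$ be its total space, with tautological section $\delta$. The locus $\mathfrak T^\circ$ where $C$ is smooth and $\delta\ne0$ is a smooth variety of dimension $m-1$.

We use three stacks of ordinary maps:

- $\mathfrak S$ parametrizes maps $g:C\to\mathcal A$ with $C\in\mathfrak M$;
- $\mathfrak S_z$ parametrizes such maps with an isomorphism $g(x_0)\cong\phi(z)$;
- $\mathfrak S^+$ parametrizes such maps with $\delta\in\mathbb T$ and an isomorphism $g(x_0)\cong\delta^r$.

Let $M_z$ be the space of ordinary stable maps $f:C\to X$ of class $A$ with $f(x_0)=z$. The map $\mu:M_z\to\mathfrak S_z$ has the perfect obstruction theory given by $R\Gamma(C,f^*\Theta(-x_0))$.

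Let $\mathfrak N\subset\mathfrak S^+$ be the reduced closed substack where $\delta=0$ and each $\sigma_i$ with $r_i>0$ vanishes on the root. On $\mathfrak N$ we may replace $L_i$ by $L_i(-r_ix_0)$, leaving $g$ unchanged away from $x_0$. The new bundles are trivialized at $x_0$, because $\mathcal O(x_0)|_{x_0}=\mathbb T$. This *untwisting* identifies $\mathfrak N$ with the closed substack of $\mathfrak S_z$ defined by the same vanishing on the root.

Call $\mathfrak V\to\mathfrak S^+$ *admissible* if it is proper of DM type and sends every point with $\delta=0$ into $\mathfrak N$. For $\alpha\in A_*(\mathfrak V)$, define

$$\Phi(\alpha)=\text{the pushforward to }M_z\text{ of }\ \mu^!\big(\operatorname{div}(\delta)\cdot\alpha\big).$$

Here $\operatorname{div}(\delta)\cdot\alpha$ is the Gysin pullback to the zero locus of $\delta$. Since these operations commute with pushforward, $\Phi(\alpha)$ depends only on the pushforward of $\alpha$ to any admissible closed substack of $\mathfrak S^+$ containing the image of $\mathfrak V$.

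### 2.2 Coordinates

Consider a point of $\mathfrak S^+$ with $\deg L=\sum p_j$. Let $G=(V,E)$ be the dual tree, oriented away from the root $v_0$. Write $e\le v$ if the edge $e$ lies on the path from $v_0$ to $v$.

A *flag* is a marking or a branch of a node. There is a unique assignment of *slopes* $u_f\in\mathbb Z^k$ to flags such that $u_{x_0}=0$, $u_{x_j}=p_j$, the two branches of each node have opposite slopes, and

$$\deg L|_{C_v}=\sum_{f\in C_v}u_f .$$

For an edge $e$, let $u_e$ be the slope on the side of the root.

Let $\mathfrak P$ parametrize $(C,\delta,L)$ with isomorphisms $L_i|_{x_0}\cong\mathbb T^{r_i}$. It is étale over $\mathfrak T$, since the genus is zero. Take a small smooth chart $S\to\mathfrak P$ around our point, trivialize $\mathbb T$, and choose smoothing parameters $t_e$ for the nodes. Then $(\delta,t):S\to\mathbb A^1\times\mathbb A^E$ is smooth. On the curve over $S$,

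$$L=\mathcal O\Big(\sum_j p_jx_j+\sum_e u_eC_e\Big),$$

where $C_e$ is the part of the curve over $\{t_e=0\}$ lying beyond the node $e$. Let $\epsilon$ be the canonical rational frame of $L$, normalized to agree with the given trivialization at $x_0$. Put

$$\epsilon_v=\epsilon\prod_{e\le v}t_e^{-u_e},$$

where $t^u=(t^{u_1},\dots,t^{u_k})$. Then $\epsilon_v$ restricts to a rational frame on $C_v$ with divisor $\sum_{f\in C_v} u_f\,f$.

Call $g$ *balanced, with values* $\xi_v\in\mathbb A^k$, if $\sigma|_{C_v}=\xi_v\epsilon_v$ for every $v$. Finally, let

$$Z_G\subset\mathbb A^1\times\mathbb A^E\times(\mathbb A^k)^V$$

be the closure of the torus defined by $\delta\neq0$, $t_e\ne0$ and

$$\xi_v=\delta^r\prod_{e\le v}t_e^{u_e}. \tag{1}$$

### 2.3 An irreducible stack

Give $\mathfrak T$ the log structure of the divisor formed by the singular curves and the zero section. Let $\mathfrak L$ parametrize, over an fs log scheme $S'$, the following data:

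- a log map $S'\to\mathfrak T$;
- a log map $g:C\to\mathcal A$ with contact orders $(0,p_1,\dots,p_m)$, whose restriction to $x_0$ is the log map $\delta^r:S'\to\mathcal A$.

Let $\mathfrak L_0\subset\mathfrak L$ be the zero scheme of $\delta$.

**Lemma 1.**

(a) *$\mathfrak L$ is integral of dimension $m-1$, and $\mathfrak L\to\mathfrak T$ is an isomorphism over $\mathfrak T^\circ$.*

(b) *$\mathfrak L\to\mathfrak S^+$ is finite, admissible, and birational onto its image $\mathfrak Z$. A point with $\deg L=\sum p_j$ lies in $\mathfrak Z$ if and only if each $x_j$ with $j\geq 1$ maps to the closed stratum of $p_j$, the map is balanced, and $(\delta,0,\xi)\in Z_G$.*

(c) *The pushforward of $[\mathscr M]^{\rm vir}$ to $M_z$ is $\Phi[\mathfrak L]=\Phi[\mathfrak Z]$.*

*Parts (a) and (b) also hold for the target $[\mathbb A^k/T]$, and for $m=1$.*

*Proof.* First take the target $[\mathbb A^k/T]$. A log map to it is a piecewise linear function $h$ on the dual tree with values in $\overline M_{S'}^{\,k}$, and $L=\mathcal O(h)$. The degrees of $L$ force the slopes of $h$ to be the $u_f$. The condition at $x_0$ then forces

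$$h(v)=\bar\delta\,r+\sum_{e\le v}\bar t_e\,u_e,$$

where bars denote classes in $\overline M_{S'}$. Thus $h$ is unique, and it exists exactly when the monomials (1) lie in $M_{S'}$. Writing $Z_G^\nu$ for the normalization, this says

$$\mathfrak L\times_{\mathfrak P}S=S\times_{\mathbb A^1\times\mathbb A^E}Z_G^\nu,\qquad \sigma=\delta^r\epsilon=\xi_v\epsilon_v .$$

So $\mathfrak L$ is normal and contains $\mathfrak T^\circ$ as a dense open substack. This proves (a), the description of the image, and the vanishing on the root when $\delta=0$.

Over $S$, the stack $\mathfrak S^+$ is an affine $S$-scheme, since it parametrizes sections of line bundles. For each $v$, evaluate $\sigma/\epsilon_v$ along a section through a non-special point of $C_v$. This maps $\mathfrak S^+|_S$ to $S\times(\mathbb A^k)^V$. The composite from $\mathfrak L|_S$ is finite because $Z_G^\nu\to Z_G$ is. Hence $\mathfrak L\to\mathfrak S^+$ is finite. Over $\mathfrak T^\circ$ it is a section of a representable map, so it is birational onto its image.

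A log map to $\mathcal A$ is a log map to $[\mathbb A^k/T]$ with a lift of the underlying map. So passing to $\mathcal A$ is an étale base change, followed by the open and closed condition that $x_j$ map to the closed stratum of $p_j$. Over $\mathfrak T^\circ$ there is exactly one such lift. This proves (a) and (b) for $\mathcal A$.

For (c), we unwind the definition in [GS]. Near $x_0$, a punctured map is given by sections $(h_i(v_0),-r_i)$ of $\overline M_{S'}\oplus\mathbb Z$. Adding $r_i$ times the class $(0,1)$ of the marking leaves $h_i(v_0)$, whose line bundle is $L_i|_{x_0}\otimes\mathbb T^{r_i}$. These sections define the evaluation map to a log stack $\mathscr P(X,r)$ with underlying stack $X_r\times B\mathbb G_m$.

The point constraint is the fs fibre product with a map $B\mathbb G_m^\dagger\to\mathscr P(X,r)$ that lies over $z$ and is given by $r$ on ghost sheaves. Here $B\mathbb G_m^\dagger$ is the origin of $[\mathbb A^1/\mathbb G_m]$. The constraint therefore adds a section $\bar\delta$ of $\overline M_{S'}$ whose line bundle with section is identified with $(\mathbb T,0)$. It requires that $x_0\mapsto z$, that $h(v_0)=\bar\delta r$, and that the resulting trivializations of the $L_i|_{x_0}$ agree with the framing.

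Changing the slope at $x_0$ from $-r$ to $0$ turns such data into a point of $\mathfrak L_0$. Conversely, given a point of $\mathfrak L_0$, adjoin the elements $r_i(\bar\delta,-1)$ to the ghost sheaf at $x_0$. The first coordinate of each new element lies in $\bar\delta+\overline M_{S'}$, whose lifts map to zero in $\mathcal O_{S'}$. So this defines a puncturing, and the two constructions are inverse.

Thus $\mathfrak L_0$ is the point-constrained stack of punctured maps to $\mathcal A$, and the underlying map is the untwisted one. Since $\phi$ is strict, $\mathscr M=M_z\times_{\mathfrak S_z}\mathfrak L_0$. Its virtual class is by definition $\mu^![\mathfrak L_0]$, and $[\mathfrak L_0]=\operatorname{div}(\delta)\cdot[\mathfrak L]$. ∎

## 3. A toric lemma

Fix a rooted tree $G$ with slopes. For an edge $e=(v,w)$, let $\mathbb A_e$ be the affine space with a coordinate $t_{e'}$ for each edge at or beyond $e$, and coordinates $\xi_{w'}\in\mathbb A^k$ for each vertex beyond $e$. Let $F_e\subset\mathbb A_e$ be the closure of the torus

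$$\xi_{w'}=\prod_{e'\text{ between }v\text{ and }w'}t_{e'}^{u_{e'}} .$$

Let $T$ act on $\mathbb A_e$ by scaling all the $\xi_{w'}$. Let $Z_e\subset Y\times\mathbb A_e$ be the closure of the family with fibre $y\cdot F_e$ over $y\in T$. Say that $Y$ *flattens* $G$ if every $Z_e\to Y$ is flat.

Every sufficiently fine $Y$ flattens $G$. Indeed, the translates of the projective closure of $F_e$ form a $T$-orbit in a Hilbert scheme. In a Plücker embedding, the orbit map is given by monomials. It extends to $Y$ once the fan of $Y$ refines the normal fan of their Newton polytope (the state polytope of [BM]). The pullback of the universal family is flat, so it is the closure of its restriction to $T$.

For $u\in\mathbb Z^k$ and $y,y'\in Y$, write $y\to_u y'$ if

$$\lim_{t\to0}t^uy=\lim_{t\to0}t^{-u}y',$$

with both limits existing in $Y$. Since $\pi$ is proper, $\delta\mapsto\delta^r$ extends to a map $\mathbb A^1\to Y$.

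**Lemma 2.** *Suppose $Y$ flattens $G$. Let $\delta\in\mathbb A^1$, and let $y_v\in Y$ be points with $y_{v_0}=\delta^r$. Suppose that for each edge $e=(v,w)$ there is a chain $y_v\to_{u_e}\cdots\to_{u_e}y_w$ with at least one step. Then $(\delta,0,(\pi y_v)_v)\in Z_G$.*

*Proof.* We use the following observation.

$(*)$ Let $Z\to Y$ be flat, with $Z|_T\cong T\times F$ and $F$ irreducible. Let $W\to Y$ be a map from an irreducible variety whose image meets $T$. Then $W\times_YZ$ is irreducible.

Indeed, every component dominates $W$ by flatness, and over the preimage of $T$ the fibre product is a product with $F$.

Let $\Gamma_u\subset Y\times\mathbb A^1\times Y$ be the closure of the torus $\{(y,t,t^uy)\}$; compare [Dr]. If $y\to_uy'$, then $(y,0,y')\in\Gamma_u$. To see this, take a toric chart $\mathbb A^k\subset Y$ containing the common limit, and hence containing $y$ and $y'$. In this chart, the equations

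$$y_i'=t^{u_i}y_i\quad(u_i\ge0),\qquad y_i=t^{-u_i}y_i'\quad(u_i<0)$$

define an affine space. It contains $(y,0,y')$, and the torus is dense in it.

For a vertex $w$, let $Z_w$ be the fibre product over $Y$ of the $Z_e$ for the edges leaving $w$. For a leaf, $Z_w=Y$. Both $Z_e$ and $Z_w$ satisfy the hypothesis of $(*)$. Let $P_e\in\mathbb A_e$ be the point with all $t_{e'}=0$ and $\xi_{w'}=\pi y_{w'}$. Let $P_w$ be the tuple of the $P_e$ for the edges leaving $w$. We prove by induction from the leaves that $(y_w,P_w)\in Z_w$.

Let $e=(v,w)$ and $u=u_e$. Consider the maps

$$\Gamma_u\times_YZ_w\to Z_e,\qquad (y,t,y',P)\mapsto(y,\ t_e=t,\ \xi_w=\pi y',\ P),$$

$$\Gamma_u\times_YZ_e\to Z_e,\qquad (y,t,y',t_e,\xi_w,P)\mapsto(y,\ t\,t_e,\ \xi_w,\ P),$$

where the fibre products use the coordinate $y'$. These maps do land in $Z_e$. This is immediate on the open tori, and the tori are dense by $(*)$.

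Set $t=0$. Apply the first map to the last step of the chain from $y_v$ to $y_w$, and then the second map to each earlier step in turn. We obtain $(y_v,P_e)\in Z_e$. This holds for every edge leaving $v$, which completes the induction.

Finally, $(\delta,P_{v_0})$ lies in $\mathbb A^1\times_YZ_{v_0}$. By $(*)$ this is the closure of the torus (1). ∎

## 4. Proof of Theorem A

We may assume $A\cdot D_i=\sum_jp_{j,i}-r_i$ for all $i$, since otherwise both sides vanish. Choose an open substack $\mathfrak U\subset\mathfrak S^+$ of finite type on which $\deg L=\sum p_j$. Take it large enough to meet $\mathfrak Z$ and to contain all points of $\mathfrak N$ that come from $M_z$. Then $\Phi$ can be computed over $\mathfrak U$.

Only finitely many trees with slopes occur in $\mathfrak U$. Take $Y$ fine enough to flatten all of them and to have $r$ on a ray.

Put $\tilde{\mathcal A}=\mathcal A\times_{[\mathbb A^k/T]}[Y/T]$, and let $\mathcal B$ be its root stack of orders $b_\rho$. Thus $\mathcal X=X\times_{\mathcal A}\mathcal B$. We also write $\tilde D_\rho$ for the boundary divisors of $\tilde{\mathcal A}$, and $\nu_\rho\in\mathbb N^k$ for their primitive vectors. The $\nu_\rho$ of the divisors through any one point are linearly independent.

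The map $\delta\mapsto\delta^r$ lifts to $\tilde{\mathcal A}$. So the framing of $z$ determines a framed point $\tilde z\in\tilde X_r^\circ$. If $r\neq0$, let $\tilde D_0=\tilde X_r$ and write $r=a\nu_0$. If $r=0$, there is no divisor $\tilde D_0$, and we put $b_0=1$.

### Step 1: removing the large age

Let $\mathfrak O$ be the stack of representable maps from genus zero prestable twisted curves to $\mathcal B$ with contact orders $(0,\mathbf p)$. We impose two open conditions: the map to $\tilde{\mathcal A}$ factors through the coarse curve, and $x_0$ meets no boundary divisor other than $\tilde D_0$. Define $\mathfrak O^-$ in the same way, with contact orders $(-r,\mathbf p)$.

Deforming a map to $\mathcal B$ amounts to deforming the pairs $(\mathcal L_\rho,\tau_\rho)$. So both stacks have the obstruction theory $\bigoplus_\rho R\Gamma(\mathcal L_\rho)$ over the smooth stack of twisted curves with line bundles. On $\mathfrak O$, Riemann–Roch gives $\chi(\mathcal L_\rho)=1$, which cancels the scalar automorphisms of $\mathcal L_\rho$. Hence $[\mathfrak O]^{\rm vir}$ has dimension $m-2$.

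Suppose $r\ne0$. Twisting $\mathcal L_0$ by $\frac a{b_0}x_0$ removes its age at $x_0$, and we may then forget the stack structure at $x_0$. If $\mathcal L_0$ now denotes the new bundle, the old one pushes forward to $\mathcal L_0(-x_0)$, because $0<a<b_0$. The sequence

$$0\to\mathcal L_0(-x_0)\to\mathcal L_0\to\mathcal L_0|_{x_0}\to0$$

identifies $\mathfrak O^-$ with the zero locus of $\tau_0(x_0)$ in $\mathfrak O$, and gives

$$[\mathfrak O^-]^{\rm vir}=\operatorname{div}(\tau_0(x_0))\cdot[\mathfrak O]^{\rm vir}.$$

Let $\mathfrak O^+\to\mathfrak O$ parametrize a vector $\delta\in\mathbb T$ and an isomorphism between $\delta^r$ and the image of $x_0$ in $\tilde{\mathcal A}$. It is obtained by taking the $\mathbb G_m$-torsor of isomorphisms $\mathcal L_0^{b_0}|_{x_0}\cong\mathbb T^a$, and then the degree $a$ cover

$$\delta^a=\tau_0(x_0)^{b_0}.$$

So it is flat of relative dimension one. Let $\alpha\in A_{m-1}(\mathfrak O^+)$ be the pullback of $[\mathfrak O]^{\rm vir}$.

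Over $\mathfrak O^-$, this torsor is the stack $\mathfrak O^-_{\tilde z}$ of maps with an isomorphism between the images of $x_0$ and $\tilde z$ in $\tilde{\mathcal A}$. Give it the pulled-back virtual class. We have $a\operatorname{div}(\delta)=b_0\operatorname{div}(\tau_0(x_0))$, and the cover has degree $a$. The projection formula therefore gives

$$\operatorname{div}(\delta)\cdot\alpha=b_0\,[\mathfrak O^-_{\tilde z}]^{\rm vir},$$

where the two supports agree up to nilpotents. If $r=0$, then $\mathfrak O^-=\mathfrak O$ and $\mathfrak O^+$ is the total space of $\mathbb T$, so the same formula is immediate.

Put $\mathscr K=\coprod_{\pi_*\tilde A=A}\mathscr K(\tilde A)$ and $\mathscr K_{\tilde z}=\mathrm{ev}_0^{-1}(\tilde z)$. The tangent complex of $\mathcal B$ is $[\bigoplus\mathcal O\to\bigoplus\mathcal L_\rho]$, and the relative tangent bundle of $\mathcal X\to\mathcal B$ is the pullback of $\Theta$. So near $\mathscr K_{\tilde z}$, the class $[\mathscr K]^{\rm vir}$ is the virtual pullback of $[\mathfrak O^-]^{\rm vir}$. Imposing the point constraint gives

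$$b_0\,\tilde z^{\,!}[\mathscr K]^{\rm vir}=\tilde\mu^!\big(\operatorname{div}(\delta)\cdot\alpha\big). \tag{2}$$

Here $\tilde\mu:\mathscr K_{\tilde z}\to\mathfrak O^-_{\tilde z}$ has the obstruction theory $R\Gamma(\tilde C,f^*\Theta(-x_0))$, where $\tilde C$ is the coarse curve.

### Step 2: contracting to the original target

Let $C$ be the universal curve over $\mathfrak U$. Let $\mathfrak R\to\mathfrak U$ parametrize genus zero twisted stable maps $\mathcal C\to C\times_{\mathcal A}\mathcal B$ such that:

- the contact orders are $(0,\mathbf p)$;
- the induced map $c:\tilde C\to C$ from the coarse curve preserves the markings and has degree one over every component;
- $x_0$ maps to the point $(x_0,\delta^r)$ of $C\times_{\mathcal A}\tilde{\mathcal A}$.

These conditions are closed. They fix the degree, since some combination of the $\tilde D_\rho$ is relatively ample. So $\mathfrak R\to\mathfrak U$ is proper of DM type. The fibres of $c$ are points or trees of rational curves.

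For a point of $\mathscr K_{\tilde z}$, let $c:\tilde C\to C$ denote instead the stabilization of the map to $X$.

In both cases, define slopes $u_{f,\rho}$ for the bundles $\mathcal O(\tilde D_\rho)$ on $\tilde C$ as in §2.2, using the given contact order at $x_0$. The slopes of $c^*L$ are then $u_f=\sum_\rho u_{f,\rho}\nu_\rho$. The coarse maps lie in bounded families that do not depend on the $b_\rho$. Take every $b_\rho$ larger than twice the absolute value of every slope $u_{f,\rho}$ and of every degree of $\tilde D_\rho$ on a component.

**Lemma 3.** *The following hold at every point of $\mathfrak R$ or $\mathscr K_{\tilde z}$.*

(a) *A component of $\tilde C$ that does not map into $\tilde D_\rho$ meets it in the divisor $\sum_fu_{f,\rho}\,f$. In particular, $u_{f,\rho}\ne0$ only if $f$ maps to $\tilde D_\rho$.*

(b) *The map $c$ contracts only chains over nodes and over $x_1,\dots,x_m$. At points of $\mathfrak R$ over $\mathfrak T^\circ$, it is an isomorphism.*

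*Proof.* (a) On each component, the degree of $\mathcal L_\rho$ is congruent modulo $\mathbb Z$ to the sum of its ages. The ages at the two branches of a node are opposite modulo $\mathbb Z$. By induction from the leaves, the age at $f$ is $u_{f,\rho}/b_\rho$ modulo $\mathbb Z$.

On a component not mapping into $\tilde D_\rho$, the intersection multiplicity at $f$ is therefore congruent to $u_{f,\rho}$ modulo $b_\rho$. It lies between $0$ and the degree, so it equals $u_{f,\rho}$ by our choice of $b_\rho$. These multiplicities add up to the degree, so there are no other intersections.

(b) Consider a contracted component with at most two flags. Its degrees $d_\rho=\sum_fu_{f,\rho}$ satisfy $\sum d_\rho\nu_\rho=0$, and stability forces some $d_\rho\ne0$. By linear independence, the divisors with $d_\rho\neq0$ have no common point.

By (a), this excludes a component with just one flag. It also excludes a component with two flags $f,f'$ such that $u_{f,\rho}\le0$ for all $\rho$. In that case, any divisor with $u_{f,\rho}<0$ contains the whole component, so every divisor with $d_\rho\ne0$ contains $f'$.

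A contracted tree has at most two points that are markings or attaching points. By the first exclusion, it is a chain over a node or a marking. The second exclusion, with $f=x_0$, rules out a chain over $x_0$. Over $\mathfrak T^\circ$, the root maps into no boundary divisor, so its slopes are nonnegative by (a). The second exclusion then rules out any chain attached to it. ∎

Since $c$ is an isomorphism near $x_0$, there is a forgetful map $\mathfrak R\to\mathfrak O^+$. It is étale, by the usual argument (compare [AW]). We have $Rc_*\mathcal O=\mathcal O$. So an infinitesimal deformation of $\tilde C$ induces a unique deformation of the contraction, by pushing forward the structure sheaf, and the deformed $(L,\sigma)$ descend uniquely. Pull $\alpha$ back to $\mathfrak R$.

### Step 3: $\mathfrak R$ maps into $\mathfrak Z$

Take a point of $\mathfrak R$. The map $\tilde C\to[Y/T]$ is a section of the $Y$-bundle associated with $c^*L$. On any component, choose a rational frame $\eta$ of $c^*L$ with divisor $\sum u_f\,f$.

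We claim that in the frame $\eta$ the section is a constant point of $Y$. Let $O\subset Y$ be the orbit containing its generic value, and let $\chi$ be a character of $T$ defining a unit on $O$. Then $\chi$ gives a rational section of $c^*L^\chi$ on the component. By Lemma 3(a), its divisor is

$$\sum_{f,\rho}\langle\chi,\nu_\rho\rangle\,u_{f,\rho}\,f=\sum_f\langle\chi,u_f\rangle f .$$

This is the divisor of $\eta^\chi$, so the ratio is constant. Such characters give coordinates on $O$, which proves the claim.

For each component $C_v$ of $C$, take $\eta=\epsilon_v$ and call the constant $y_v$. Then $C\to\mathcal A$ is balanced with values $\pi y_v$. Evaluating at $x_0$ gives $y_{v_0}=\delta^r$.

Let $e=(v,w)$ be a node of $C$, with slope $u$ and local equation $\zeta\zeta'=t_e$, where $\zeta$ is a coordinate on $C_v$. Near the node, $\zeta^{-u}\epsilon_v=\zeta'^{\,u}\epsilon_w$ is a regular frame of $L$. In this frame, the two branches map to $Y$ by $\zeta^uy_v$ and $\zeta'^{-u}y_w$.

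Each component of the chain over $e$ has slopes $-u$ and $u$. By the claim, it maps by $\lambda\mapsto\lambda^uy$ for some $y\in Y$, where the coordinate $\lambda$ is infinite at the flag nearer the root and zero at the other flag. Continuity at the nodes of $\tilde C$ now says precisely that

$$y_v\to_u\cdots\to_uy_w .$$

Lemma 2 gives $(\delta,0,(\pi y_v))\in Z_G$. The markings map to the required strata, so our point maps into $\mathfrak Z$ by Lemma 1(b). In particular, $\mathfrak R$ is admissible over $\mathfrak U$.

### Step 4: the dimension count

The class $\alpha$ has dimension $m-1=\dim\mathfrak Z$. Its pushforward from $\mathfrak R$ is therefore a multiple of $[\mathfrak Z\cap\mathfrak U]$.

To find the multiple, work over $\mathfrak T^\circ$. There $c$ is an isomorphism, and $(\mathcal L_\rho,\tau_\rho)$ is $\mathcal O(\sum_j\frac{p_{j,\rho}}{b_\rho}x_j)$ with its canonical section. This map is unique and has no automorphisms. It is unobstructed, because $\mathcal L_\rho$ pushes forward to $\mathcal O_C$. The multiple is thus one, and

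$$\Phi(\alpha)=\Phi[\mathfrak Z]. \tag{3}$$

It remains to identify $\Phi(\alpha)$ with the pushforward of (2). Since $\mathcal X=X\times_{\mathcal A}\mathcal B$, a twisted stable map to $\mathcal X$ is the same as its stabilization $C\to X$ together with a twisted stable map to $C\times_{\mathcal A}\mathcal B$ of degree one over $C$. By Lemma 3, the root of a map in $\mathscr K_{\tilde z}$ maps into $\tilde X_r$, and $c$ is an isomorphism near $x_0$. So the twist of Step 1 commutes with $c$. Since $r=a\nu_0$, it induces the inverse of the untwisting of §2.1.

Hence $\mathscr K_{\tilde z}\to\{\delta=0\}\subset\mathfrak R$ is the base change of $\mu:M_z\to\mathfrak S_z$, after restricting to the reduced structure on $\{\delta=0\}$. The obstruction theories agree because $Rc_*\mathcal O=\mathcal O$. Thus (2) pushes forward to $\Phi(\alpha)$.

By (3) and Lemma 1(c), the classes $b_0\,\tilde z^{\,!}[\mathscr K]^{\rm vir}$ and $[\mathscr M]^{\rm vir}$ have the same pushforward to $M_z$. On both spaces $\psi$ is pulled back from $M_z$, using Lemma 3(b) for $\mathscr K_{\tilde z}$. Integrating $\psi^{m-2}$ proves Theorem A. ∎

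## 5. Proof of Theorem B

This section uses only §2. We may assume $c_1\cdot A=0$, since otherwise both sides vanish.

For $\{1,2\}\subset I\subset\{1,\dots,m\}$, let $\mathfrak M_I\to\mathfrak M$ be the gluing map for curves $C=C'\cup_qC''$. Here $C''$ carries the markings in $I$, and $C'$ carries $x_0$ and the rest. Primes and double primes denote the stacks of §2 for $C'$ and $C''$, with $q$ as an extra marking.

The genus zero topological recursion relation on $\mathfrak M$ is $\psi=\sum_I[\mathfrak M_I]$. Put $\mathfrak D_I=\mathfrak L\times_{\mathfrak M}\mathfrak M_I$. Locally this is a disjoint union of Cartier divisors $\{t_e=0\}\subset\mathfrak L$, so it has pure dimension $m-2$. By Lemma 1(c),

$$N^A(\mathbf p;r)=\sum_I\deg\big(\psi^{m-3}\,\Phi[\mathfrak D_I]\big). \tag{4}$$

### Step 1: integrating over the far half of the curve

Let $\alpha$ be an $(m-2)$-cycle on $\mathfrak D_I$ with support $\mathfrak V$. Let $\mathfrak V'\subset\mathfrak S'^+$ be the closure of the image of $\mathfrak V$ under restriction to $C'$.

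For a splitting $A=A'+A''$, let $M'_z$ be the space of stable maps from $C'$ of class $A'$ with $x_0\mapsto z$. Let $M''$ be the space of stable maps from $C''$ of class $A''$, with no point constraint. The two maps

$$\mu':M'_z\to\mathfrak S'_z\times_{\mathcal A}X,\qquad \mu'':M''\to\mathfrak S''$$

have obstruction theories given by the outer terms of

$$0\to f^*\Theta|_{C'}(-x_0-q)\to f^*\Theta(-x_0)\to f^*\Theta|_{C''}\to0 .$$

All fibre products over $\mathcal A$ or $X$ here use evaluation at $q$.

The map $\mathfrak V\to\mathfrak S'^+\times_{\mathcal A}\mathfrak S''$ is finite by Lemma 1(b), and $M''\to X$ is proper. Therefore

$$\kappa:\mathfrak V\times_{\mathfrak S''}M''\longrightarrow\mathfrak V'\times_{\mathcal A}X$$

is proper of DM type. By Riemann–Roch, $\mu''$ has relative virtual dimension $n+c_1\cdot A''$. Put

$$\gamma_{A''}=\kappa_*\,\mu''^{\,!}\alpha\ \in\ A_{m-2+n+c_1\cdot A''}(\mathfrak V'\times_{\mathcal A}X). \tag{5}$$

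The pullback of $M_z$ to $\mathfrak M_I$ is $\coprod M'_z\times_XM''$. On it, the exact sequence above gives $\mu^!=\mu'^{\,!}\mu''^{\,!}$. The class $\psi$, the divisor of $\delta$ and the operation $\mu'^{\,!}$ all come from $C'$, so they commute with $\kappa_*$. Hence

$$\deg\big(\psi^{m-3}\Phi(\alpha)\big)=\sum_{A'+A''=A}\deg\Big(\psi^{m-3}\,\mu'^{\,!}\big(\operatorname{div}(\delta)\cdot\gamma_{A''}\big)\Big). \tag{6}$$

The right side is defined because $\mathfrak V'$ is admissible, as the next step shows.

### Step 2: the dimension count

Let $\mathfrak V$ be an irreducible component of $\mathfrak D_I$, take $\alpha=[\mathfrak V]$, and let $s\in\mathbb Z^k$ be the slope at $q$. The locus in $\mathfrak S'^+$ where each $\sigma_i$ vanishes to order at least $s_i$ at $q$ is closed and contains $\mathfrak V'$. Replacing $L$ by $L(-sq)$ maps this locus to the stack $\mathfrak S'^+$ for the target $[\mathbb A^k/T]$. This map is representable and locally quasi-finite.

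The operation does not change the values $\xi_v$. Moreover, by (1), $Z_G$ projects into $Z_{G'}$, where $G'$ is the tree of $C'$. So by Lemma 1(b), $\mathfrak V'$ maps into the stack $\mathfrak Z$ with contact order $0$ at $q$ and $p_j$ at $x_j$ for $j\notin I$. That stack is admissible and integral of dimension $m-|I|$. Therefore $\mathfrak V'$ is admissible, and

$$\dim\mathfrak V'\le m-|I|\le m-2 .$$

Call $\mathfrak V$ *principal* if $I=\{1,2\}$ and, at its generic point, $C'$ is smooth and $\delta\ne0$. Equality throughout is possible only if $\mathfrak V$ is principal. Since $\mathfrak V'\times_{\mathcal A}X$ has dimension $\dim\mathfrak V'+n$, comparison with (5) gives

$$\gamma_{A''}=0\quad\text{if }c_1\cdot A''>0,\ \text{ or if }c_1\cdot A''=0\text{ and }\mathfrak V\text{ is not principal.} \tag{7}$$

Under hypothesis 1, every effective splitting of $A$ has $c_1\cdot A''=0$. So only principal components contribute to (4).

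Under hypothesis 2, we have $\deg L|_{C''}=\sum_{j\in I}p_j-s$, and the $p_j$ have no bad coordinates. Therefore

$$c_1\cdot A''=\sum_i a_is_i .$$

If the bad coordinates of $s$ vanish, then by (7) only a principal component can contribute.

Suppose instead that $s$ has a nonzero bad coordinate. In the generic tree of $\mathfrak V$, take the first edge $e$ on the path from the root through $q$ whose slope has a nonzero bad coordinate. The bad coordinates of the function $h$ from Lemma 1 vanish up to $e$, because $r\in B(\mathbb Z)$. Since $h$ is nonnegative, the bad coordinates of $u_e$ are nonnegative. Thus $\sum a_iu_{e,i}>0$.

The edge $e$ also separates $x_0$ from $x_1,x_2$. So the image of $\mathfrak V$ in $\mathfrak L$ is also the image of a component $\mathfrak V_1$ of some $\mathfrak D_{I_1}$ whose distinguished node is $e$. By (6) and (7), $\mathfrak V_1$ contributes zero. So does $\mathfrak V$, since $\Phi[\mathfrak V]$ is a multiple of $\Phi[\mathfrak V_1]$.

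A principal component has a well-defined contact order $s\in\Sigma(\mathbb Z)$ at $q$. Under either hypothesis, we have shown that only principal components with $s\in B(\mathbb Z)$ contribute.

### Step 3: the principal components

Fix $s\in B(\mathbb Z)$. Let $\mathfrak D_s^\circ\subset\mathfrak D_{\{1,2\}}$ be the open substack lying over $\mathfrak T'^\circ$ on which $g|_{C'}$ has contact order $s$ at $q$. Let $\alpha$ be the closure of its fundamental cycle. Let $\mathfrak Z'_s$ be the stack $\mathfrak Z$ for the data $(s,p_3,\dots,p_m;r)$, and let $\mathfrak L''_0$ be the stack $\mathfrak L_0$ for the data $(p_1,p_2;s)$. Then $\mathfrak V'\subset\mathfrak Z'_s$.

We claim that $\mathfrak D_s^\circ\to\mathfrak T'^\circ$ is locally a product with fibre $\mathfrak L''_0$, including the scheme structure. Locally on $\mathfrak T'^\circ$, trivialize $T_qC'$. The smoothing parameter $t_q$ of the node then takes values in $T_qC'\otimes T_qC''=T_qC''$. The function $h$ vanishes at the vertex of $C'$, since $\delta$ is a unit. At a vertex $v$ of $C''$ it is

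$$h(v)=\bar t_q\,s+\sum_{e\le v,\ e\text{ in }C''}\bar t_e\,u_e .$$

This is the function defining $\mathfrak L$ for $(p_1,p_2;s)$, with $t_q$ in the role of $\delta$. The equation $t_q=0$ cuts out $\mathfrak L''_0$, which proves the claim. The restriction $g|_{C''}$ has slope $-s$ at $q$, so it is the untwisted map.

We have $c_1\cdot A''=0$, and $\mathfrak Z'_s\times_{\mathcal A}X$ is integral of dimension $m-2+n$. By (5),

$$\gamma_{A''}=d\,[\mathfrak Z'_s\times_{\mathcal A}X]\qquad\text{for some }d\in\mathbb Q .$$

To compute $d$, take the Gysin pullback to a point of the smooth dense open subvariety $\mathfrak T'^\circ\times_{\mathcal A}X$. Such a point consists of a point of $\mathfrak T'^\circ$ and a framed point $z''\in X_s^\circ$.

By the claim, fixing the point of $\mathfrak T'^\circ$ replaces $\alpha$ by $[\mathfrak L''_0]$. Fixing $z''$ replaces $\mu''^{\,!}$ by the virtual pullback along $M''_{z''}\to\mathfrak S''_{z''}$, with obstruction theory $R\Gamma(C'',f^*\Theta(-q))$. Lemma 1(c) therefore gives

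$$d=N^{A''}(p_1,p_2;s).$$

Every framed point $z''$ occurs in this way, so this number is independent of the point and its framing.

Finally, smooth pullback along $\mathfrak S'_z\times_{\mathcal A}X\to\mathfrak S'_z$, followed by $\mu'^{\,!}$, is the virtual pullback along $M'_z\to\mathfrak S'_z$. Hence the term of (6) indexed by $(A',A'')$ equals

$$d\cdot\deg\big(\psi^{m-3}\,\Phi[\mathfrak Z'_s]\big)=N^{A''}(p_1,p_2;s)\,N^{A'}(s,p_3,\dots,p_m;r).$$

Summing over $s$ and over the splittings of $A$ in (4) proves Theorem B. ∎

## References

- **[ACGS]** D. Abramovich, Q. Chen, M. Gross, B. Siebert, *Punctured logarithmic maps*, arXiv:2009.07720.
- **[ACW]** D. Abramovich, C. Cadman, J. Wise, *Relative and orbifold Gromov–Witten invariants*, Algebr. Geom. 4 (2017).
- **[AV]** D. Abramovich, A. Vistoli, *Compactifying the space of stable maps*, J. Amer. Math. Soc. 15 (2002).
- **[AW]** D. Abramovich, J. Wise, *Birational invariance in logarithmic Gromov–Witten theory*, Compos. Math. 154 (2018).
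- **[BM]** D. Bayer, I. Morrison, *Standard bases and geometric invariant theory I*, J. Symbolic Comput. 6 (1988).
- **[BNR1]** L. Battistella, N. Nabijou, D. Ranganathan, *Gromov–Witten theory via roots and logarithms*, Geom. Topol. 28 (2024).
- **[BNR2]** L. Battistella, N. Nabijou, D. Ranganathan, *Logarithmic negative tangency and root stacks*, arXiv:2402.08014.
- **[BS]** Y. Bae, J. Schmitt, *Chow rings of stacks of prestable curves I*, with an appendix joint with J. Skowera, Forum Math. Sigma 10 (2022).
- **[Dr]** V. Drinfeld, *On algebraic spaces with an action of $\mathbb G_m$*, arXiv:1308.2604.
- **[GS]** M. Gross, B. Siebert, *Intrinsic mirror symmetry*, arXiv:1909.07649.
- **[HHS]** L. Herr, D. Holmes, P. Spelier, *Splitting and loop theorems in logarithmic Gromov–Witten theory*, arXiv:2608.24718.
- **[HW]** L. Herr, J. Wise, *Costello's pushforward formula: errata and generalization*, Manuscripta Math. 171 (2023).
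- **[J1]** S. Johnston, *Intrinsic mirror symmetry and Frobenius structure theorem via Gromov–Witten theory of root stacks*, arXiv:2403.05376.
- **[J2]** S. Johnston, *Birational invariance in punctured log Gromov–Witten theory*, arXiv:2210.06079.
- **[J3]** S. Johnston, *Punctured log Gromov–Witten theory of log modifications and double ramification cycles with target log variety*, arXiv:2609.16602.
- **[Kr]** A. Kresch, *Cycle groups for Artin stacks*, Invent. Math. 138 (1999).
- **[KY]** S. Keel, T. Y. Yu, *The Frobenius structure theorem for affine log Calabi–Yau varieties containing a torus*, Ann. of Math. 198 (2023).
- **[Ma]** C. Manolache, *Virtual pull-backs*, J. Algebraic Geom. 21 (2012).
- **[TY]** H.-H. Tseng, F. You, *A Gromov–Witten theory for simple normal-crossing pairs without log geometry*, Comm. Math. Phys. 401 (2023).
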